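\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\D}{\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\OO}{\mathcal O}
\newcommand{\dO}{\partial\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\st}{\mathfrak t}
\newcommand{\ep}{\varepsilon}

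\title{Stochastic compressible Euler equations in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the noises for which the stochastic barotropic Euler system has
local strong solutions in a smooth bounded domain of $\R^2$ or $\R^3$ with an
impermeable wall. Solutions in $H^3$ exist for all compatible data if and only if
the noise satisfies explicit identities on the wall. In contrast to the
incompressible case, tangency to the wall is not enough. In a ball, an additive
noise which does not vanish on the boundary admits no classical solution in $H^2$
or in $C^{1,\alpha}$, $\alpha>\frac12$, whatever the data. An example in an
annulus shows that the exponent $\frac12$ is optimal.
\end{abstract}

\section{Introduction}

A barotropic gas with density $\varrho$ and velocity $u$, enclosed in a smooth
bounded domain $\OO\subset\R^n$, $n\in\{2,3\}$, and stirred by a random force,
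obeys
\begin{align}
\D\varrho+\Div(\varrho u)\,\D t&=0,\label{P1}\\
\D(\varrho u)+\big[\Div(\varrho u\otimes u)+a\nabla\varrho^\gamma\big]\D t
&=\sum_{k\ge1}G_k(x,\varrho,\varrho u)\,\D W_k.\label{P2}
\end{align}
The constants satisfy $a>0$ and $\gamma>1$, and the $W_k$ are independent Brownian
motions. The wall is impermeable:
\begin{equation}\label{P3}
u\cdot\nu=0\quad\text{on }\dO,
\end{equation}
where $\nu$ is the outer normal. For $n=\gamma=2$ these are the shallow water
equations in a closed basin.

Local strong solutions are well understood if either the noise, the wall or the
compressibility is removed. The deterministic problem was solved by Ebin
\cite{Eb} for subsonic flows, and then by Agemi \cite{Ag}, Beir\~ao da Veiga
\cite{BV81,BV94} and Schochet \cite{Sch}. The standard setting is $H^3$. On the
whole space, Breit and Mensah \cite{BM} constructed maximal strong solutions of
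\eqref{P1}--\eqref{P2} with nonlinear noise, building on Kim \cite{Kim}. Karlsen,
Tang and Wang \cite{KTW} treat much more general noises and pressure laws on
$\R^n$ and on the torus. For the incompressible system in a bounded domain,
Glatt-Holtz and Vicol \cite{GHV} obtained local solutions in $W^{m,p}$,
$m>\frac np+1$, for a general class of smooth noises tangent to the wall.

The question is whether the last result has a compressible counterpart. The
deterministic proofs do not carry over, since they replace normal derivatives by
time derivatives and $u$ has no time derivative. The only work we know on strong
solutions with noise, wall and compressibility together is \cite{LMZ}. It concerns
small perturbations of a steady state of a damped Euler--Poisson system with a
noise of special form, see Remark \ref{rem:EP}.

Our main result, Theorem \ref{thm:main}, answers the question in $H^3$ for every
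smooth bounded domain. It gives a condition on the noise which is both necessary
and sufficient for local solvability with arbitrary compatible data. If the Gauss
curvature of the wall is nonzero on a dense set, the condition reads
\begin{equation}\label{P4}
G_k=0,\qquad \partial_\nu\big(\varrho^{\gamma-2}\Div G_k\big)=0\qquad\text{on }\dO.
\end{equation}
It holds for solenoidal fields $G_k(x)$ which vanish on the wall, for instance
Stokes eigenfunctions. In every bounded domain the condition fails for the linear
noise $\varrho u\,\D W$.

Our second result, Theorem \ref{thm:curv}, shows that changing the Sobolev
exponent does not restore a general theory. The reason is the curvature of the
wall. Let $h$ be the enthalpy and $\kappa$ the second fundamental form. The
pressure has to supply the centripetal acceleration of the particles sliding along
the wall, so that
\begin{equation}\label{P5}
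\partial_\nu h=\kappa(u,u)\quad\text{on }\dO.
\end{equation}
The right-hand side is as rough in time as a Brownian path. But $h$ solves an
equation without noise, so its spatial regularity passes to its time regularity.
Unless the martingale part of $\kappa(u,u)$ vanishes, the solution is neither in
$H^2$ nor in $C^{1,\alpha}$ with $\alpha>\frac12$. An incompressible fluid escapes
this argument because its pressure has no evolution equation. Theorem
\ref{thm:radial} shows that the exponent $\frac12$ cannot be lowered.

For parabolic equations, compatibility conditions on the noise go back to Flandoli
\cite{Fl}; see also \cite{Kr,Du}. Our existence proof uses the splitting-up method
\cite{BGR,GK}. We alternate the deterministic Euler flow with random kicks of the
velocity, and the necessary condition turns out to be exactly what keeps the
kicked state compatible. Both steps are controlled by one energy. It is built from
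material derivatives, as in \cite{Lin}, but is regarded as a function of the state
at a fixed time. The limit is obtained from a Cauchy argument up to stopping times.
This idea is due to Glatt-Holtz and Ziane \cite{GHZ} and was applied to Euler
equations in \cite{GHV,BM}.

Two limitations should be noted. The paths we construct are bounded in $H^3$ and
continuous in $H^s$ for all $s<3$; we do not prove continuity in the $H^3$-norm.
For tangential noises which violate the condition, we construct classical
solutions only under rotational symmetry.

\section{Preliminaries and main results}

\subsection{Analytic framework}

Let $\beta=\gamma-1$, $h=\frac{a\gamma}{\beta}\varrho^{\beta}$ and $U=(h,u)$. For
classical solutions with $\varrho>0$, the system \eqref{P1}--\eqref{P2} is
equivalent to
\begin{equation}\label{E}
\D U=A(U)\,\D t+\sum_k\Sigma_k(U)\,\D W_k,
\end{equation}
where $F_k(x,h,u)=\varrho^{-1}G_k(x,\varrho,\varrho u)$ and
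\[
A(U)=-\big(u\cdot\nabla h+\beta h\Div u,\ u\cdot\nabla u+\nabla h\big),\qquad
\Sigma_k(U)=\big(0,F_k(\cdot,h,u)\big).
\]
For $U\in C^1(\overline\OO)$ with $h>0$ we put
$\Theta(U)=\max\{\|U\|_{C^1},\|1/h\|_{\infty}\}$, and we write
$\BB_R=\{U:\Theta(U)\le R\}$.

Fix $\ell\in C^\infty(\overline\OO)$ which equals $-\operatorname{dist}(\cdot,\dO)$
near $\dO$. Set $\nu=\nabla\ell$, $\partial_\nu=\nu\cdot\nabla$ and
$\kappa=\nabla^2\ell$. We regard $\kappa$ both as a matrix and as a bilinear form.
Near the wall, $|\nu|=1$ and $\kappa\nu=0$.

If $P(U)$ is an expression in $x$, $U$ and spatial derivatives of $U$, we define
\[
\TT P(U)=DP(U)A(U)+u\cdot\nabla[P(U)],
\]
where $DP$ is the linearization of $P$. Along a deterministic solution,
$\TT P(U)=D_t[P(U)]$ with $D_t=\partial_t+u\cdot\nabla$. The operator $\TT$ is a
derivation, and
\begin{equation}\label{comm}
\TT h=-\beta h\Div u,\qquad \TT u=-\nabla h,\qquad \TT\nu=\kappa u,\qquad
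[\TT,\partial_i]=-\partial_iu\cdot\nabla .
\end{equation}
Starting from $Y_0=u\cdot\nu$ we find
\begin{equation}\label{Y}
\begin{aligned}
Y_1&:=\TT Y_0=\kappa(u,u)-\partial_\nu h,\\
Y_2&:=\TT Y_1=\partial_\nu(\beta h\Div u)+\partial_\nu u\cdot\nabla h
-3\kappa(u,\nabla h)+\nabla^3\ell(u,u,u).
\end{aligned}
\end{equation}
The set of \emph{compatible states} is
\[
\MM=\big\{U\in H^3(\OO):\ h>0\text{ in }\overline\OO,\quad Y_0=Y_1=Y_2=0\text{ on }\dO\big\}.
\]
Since $u\cdot\nabla$ is tangential when $Y_0=0$, these are the usual conditions
$\partial_t^ju\cdot\nu=0$, $j=0,1,2$. We use the following deterministic result,
see \cite{Sch,BV94}.

\begin{Theorem}\label{thm:det}
For every $L>0$ there are $T,C>0$ with the following property. If $Z\in\MM$ and
$\|Z\|_{H^3}+\Theta(Z)\le L$, then the problem $\partial_tU=A(U)$, $U(0)=Z$,
\eqref{P3} has a unique solution
$U(t)=S(t)Z$ in $\bigcap_{j=0}^3C^j([0,T];H^{3-j})$. It satisfies $S(t)Z\in\MM$
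and $\|S(t)Z\|_{H^3}+\Theta(S(t)Z)\le C$ for $t\le T$.
\end{Theorem}

\subsection{Stochastic framework}

The $W_k$ are independent Brownian motions on a stochastic basis
$(\Omega,\mathfrak F,(\mathfrak F_t),\p)$ with a complete right-continuous
filtration. Throughout we assume that
\begin{equation}\label{F}
\sum_k\|F_k\|_{C^3(\overline\OO\times\mathcal K)}<\infty
\quad\text{for every compact }\mathcal K\subset(0,\infty)\times\R^n.
\end{equation}
Initial data are deterministic. The solution concepts follow \cite{GHV,BM}.

\begin{Definition}\label{def:sol}
A \emph{local classical solution} is a pair $(U,\st)$ such that
\begin{enumerate}[(a)]
\item $\st$ is a stopping time with $0<\st<\infty$ a.s.;
\item $U(\cdot\wedge\st)$ is adapted, has continuous paths in $C^1(\overline\OO)$,
and satisfies $h>0$ and \eqref{P3};
\item the integrated form of \eqref{E} holds in $L^2(\OO)$ on $[0,\st]$.
\end{enumerate}
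It is an \emph{$H^3$-solution} if $\sup_{t\le\st}\|U(t)\|_{H^3}<\infty$ a.s.
\end{Definition}

\begin{Definition}
A \emph{maximal $H^3$-solution} consists of a process $U$ and stopping times
$\st_R\nearrow\st$ such that each $(U,\st_R)$ is an $H^3$-solution and
$\limsup_{t\nearrow\st}\|U(t)\|_{C^1}=\infty$ a.s.\ on $\{\st<\infty\}$.
\end{Definition}

\subsection{Strong solutions}

For $U\in\MM$, let $\NN(U)$ be the closed subspace of those $f\in H^3(\OO;\R^n)$
which satisfy on $\dO$
\begin{gather}
f\cdot\nu=0,\qquad \kappa f=0,\label{N1}\\
\partial_\nu(\beta h\Div f)+\partial_\nu f\cdot\nabla h+3\nabla^3\ell(u,u,f)=0.\label{N2}
\end{gather}
Our condition on the noise is
\begin{equation}\label{N}
F_k(\cdot,h,u)\in\NN(U)\qquad\text{for all }k\ge1\text{ and all }U=(h,u)\in\MM.
\tag{N}
\end{equation}

\begin{Theorem}\label{thm:main}
Let $\OO\subset\R^n$, $n\in\{2,3\}$, be a smooth bounded domain and assume
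\eqref{F}. The following statements are equivalent.
\begin{enumerate}[(i)]
\item For every $U_0\in\MM$ there is an $H^3$-solution with $U(0)=U_0$.
\item Condition \eqref{N} holds.
\end{enumerate}
In this case every $U_0\in\MM$ has a maximal $H^3$-solution, and every local
classical solution with the same datum is a restriction of it.
\end{Theorem}

\begin{Corollary}\label{cor}
Suppose that \eqref{P4} holds for all $U\in\MM$, where $\Div G_k$ is the divergence
of $x\mapsto G_k(x,\varrho(x),\varrho u(x))$. Then \eqref{N} holds. The converse is
true if the Gauss curvature of $\dO$ (the curvature, if $n=2$) is nonzero on a
dense subset. For such domains:
\begin{enumerate}[(a)]
\item if $G_k=\varrho\,g_k(x)$, then \eqref{N} holds if and only if $g_k$,
$\nabla g_k$ and $\partial_\nu\Div g_k$ vanish on $\dO$;
\item if $G_k=g_k(x)$, then \eqref{N} holds if and only if $g_k$,
$(\gamma-2)\Div g_k$ and $\partial_\nu\Div g_k$ vanish on $\dO$.
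\end{enumerate}
\end{Corollary}

The curvature assumption holds for every real-analytic boundary, since each of its
components has a point of nonzero curvature.

\subsection{Curvature and loss of regularity}

The next result concerns a single solution, with no assumption on the data or on
the noise beyond \eqref{F}.

\begin{Theorem}\label{thm:curv}
Let $(U,\st)$ be a local classical solution. Almost surely, $F_k\cdot\nu=0$ and
\eqref{P5} hold on $[0,\st]\times\dO$, and the following is true for every interval
$I\subset[0,\st]$ of positive length. If $U\in L^2(I;H^2)$, or if
$U\in L^\infty(I;C^{1,\alpha})$ for some $\alpha>\frac12$, then
\begin{equation}\label{K1}
\kappa(u,F_k)=0\quad\text{on }I\times\dO\text{ for all }k.
\end{equation}
If in addition the $F_k$ do not depend on $u$, then
\begin{equation}\label{K2}
\kappa(F_k,F_l)=0\quad\text{on }I\times\dO\text{ for all }k,l.
\end{equation}
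\end{Theorem}

In a ball $\kappa$ is definite on tangent vectors. So if $F_1=g(x)$ does not vanish
on the wall, no datum has a solution in $H^s$, $s>\frac n2+1$, or in the spaces
$W^{m,p}$ of \cite{GHV}. For $F_1=u$ the same is true of every datum whose velocity
does not vanish on the wall.

\begin{Remark}\label{rem:EP}
The proof of Theorem \ref{thm:curv} is unaffected by an additional continuous
acceleration tangent to the wall. Thus \eqref{K1} also constrains damped and
Euler--Poisson models with insulating walls, such as the one in \cite{LMZ}.
\end{Remark}

\begin{Theorem}\label{thm:radial}
Let $\OO=\{1<|x|<2\}\subset\R^2$, with polar coordinates $(r,\varphi)$. Let
$F_1=g(r)e_\varphi$ with $g$ smooth, and $F_k=0$ for $k\ge2$. Let $U_0$ be smooth
and rotationally symmetric, with $h_0>0$ and $Y_0=Y_1=0$ on $\dO$. For every
$\alpha\in(0,\frac12)$ there is a local classical solution with
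$U\in L^\infty(0,\st;C^{1,\alpha})$ a.s. If $g(1)\neq0$ or $g(2)\ne0$, then almost
surely there is no time interval on which it belongs to $L^2(H^2)$, or to
$L^\infty(C^{1,\alpha'})$ with $\alpha'>\frac12$.
\end{Theorem}

\section{Proof of Theorem \ref{thm:main}: existence}

In this section, constants may depend on $R$, on $\OO$, on $\gamma$ and on the
noise.

\subsection{Compatible states}

\begin{Lemma}\label{lem:M}
\begin{enumerate}[(a)]
\item If $U\in\MM$ and $f\in\NN(U)$, then $U+(0,f)\in\MM$.
\item If $h>0$ and $u$ are smooth and $u\cdot\nu=0$ on $\dO$, there is a state in
$\MM$ with the same boundary values as $(h,u)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \eqref{N1}, adding $f$ does not change the boundary values of $Y_0$ and
$Y_1$. By \eqref{N1} and \eqref{N2}, it changes those of $Y_2$ by
$3\nabla^3\ell(u,f,f)+\nabla^3\ell(f,f,f)$. Differentiate $\kappa f=0$ in a
tangential direction $\tau$ and multiply by $f$. This gives
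\[
\nabla^3\ell(\tau,f,f)=-\kappa(\tau\cdot\nabla f,f)=0 .
\]
We apply it with $\tau=u$ and $\tau=f$.

(b) Let $\chi$ be a cut-off which equals $1$ near $\dO$ and is supported close to
it. Replace $h$ by $h+\chi\ell Y_1$, which is still positive. Now $Y_1=0$ on $\dO$.
Then replace $u$ by $u-\chi\ell^2Y_2\,\nu/(2\beta h)$, with $Y_2$ computed from the
new $h$. This preserves $Y_0=Y_1=0$ and achieves $Y_2=0$.
\end{proof}

\subsection{A priori estimates}

Let $\PP_j$ be the set of finite sums of terms
\[
c(x,U)\,\partial^{\alpha_1}U\cdots\partial^{\alpha_m}U,\qquad
|\alpha_i|\ge1,\quad \sum_i|\alpha_i|\le j,
\]
where $m\ge0$, the factors are components, and $c$ is smooth for $h>0$. Let
$\PP_j'\subset\PP_j$ consist of the sums in which all $|\alpha_i|\le j-1$. Both
$\TT$ and $\partial_i$ map $\PP_j$ to $\PP_{j+1}$ and $\PP_j'$ to $\PP_{j+1}'$, and
$\PP_j\subset\PP_{j+1}'$. For $U\in\BB_R\cap H^3$ we have
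\begin{equation}\label{tame}
\begin{aligned}
\|P(U)\|_{L^2}&\le C(1+\|U\|_{H^2})&&\text{if }P\in\PP_3',\\
\|P(U)\|_{L^2}&\le C(1+\|U\|_{H^3})&&\text{if }P\in\PP_4'.
\end{aligned}
\end{equation}
The only term needing an argument is $\nabla^2U\,\nabla^2U$. It is covered by the
Gagliardo--Nirenberg inequality
$\|\nabla^2U\|_{L^4}^2\le C\|U\|_{C^1}\|U\|_{H^3}$.

Define $h_j,v_j\in\PP_j$ by $h_0=h$, $v_0=u$ and
\[
h_{j+1}=\TT h_j,\qquad v_{j+1}=\TT v_j+\kappa(u,v_j)\,\nu .
\]
(In this subsection $h_0$ is not the initial datum.) The correction in $v_{j+1}$
ensures that $v_{j+1}\cdot\nu=\TT(v_j\cdot\nu)$ near the wall. Hence
$v_j\cdot\nu=Y_j$ there for $j\le2$.

The expressions $\TT h_j+\beta h\Div v_j$ and $\TT v_j+\nabla h_j$ vanish for
$j=0$. Applying $\TT$ and using \eqref{comm}, we find by induction that they belong
to $\PP_{j+1}'$. In particular,
\begin{equation}\label{level2}
\TT h_2+\beta h\Div v_2=\phi\in\PP_3',\qquad \TT v_2+\nabla h_2=\psi\in\PP_3',
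\end{equation}
and
\begin{equation}\label{principal}
h_3+(\beta h)^2\Delta\Div u\in\PP_3',\qquad v_3+\beta h\nabla\Delta h\in\PP_3'.
\end{equation}
Our energy is the function of the state
\[
\EE(U)=1+\|\curl u\|_{H^2}^2+\int_\OO\Big(\frac{h_3^2}{\beta h}+|v_3|^2\Big)\D x.
\]

\begin{Lemma}\label{lem:E}
For every $R$ there is $C$ such that the following holds.
\begin{enumerate}[(a)]
\item $C^{-1}\EE(U)\le1+\|U\|_{H^3}^2\le C\EE(U)$ for $U\in\MM\cap\BB_R$.
\item If the solution $U(t)=S(t)Z$ of Theorem \ref{thm:det} stays in $\BB_R$, then
$\EE(U(t))\le e^{Ct}\EE(Z)$.
\item If $U\in\MM\cap\BB_R$ and $0<\delta\le1$, then
$\E\,\EE\big(U+\sum_k\Sigma_k(U)W_k(\delta)\big)\le(1+C\delta)\EE(U)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The first inequality follows from \eqref{tame}. For the second, put
$K=\EE^{1/2}+\|U\|_{H^2}$. By \eqref{principal} and \eqref{tame},
\[
\|\Delta h\|_{H^1}+\|\Delta\Div u\|_{L^2}\le CK.
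\]
The condition $Y_1=0$ gives
$\|\partial_\nu h\|_{H^{3/2}(\dO)}\le C\|\kappa(u,u)\|_{H^2}\le CK$. The condition
$Y_2=0$ says that $\partial_\nu\Div u$ is the trace of an element of $\PP_2'$. The
$H^1$-norm of this element is at most $CK$, so
$\|\partial_\nu\Div u\|_{H^{1/2}(\dO)}\le CK$. Elliptic regularity for the Neumann
problem yields $\|h\|_{H^3}+\|\Div u\|_{H^2}\le CK$. For tangent fields we also
have, see \cite{BB},
\[
\|u\|_{H^3}\le C\big(\|\Div u\|_{H^2}+\|\curl u\|_{H^2}+\|u\|_{H^2}\big).
\]
Thus $\|U\|_{H^3}\le CK$. We absorb $\|U\|_{H^2}$ by interpolation between $H^3$
and $L^2$.

(b) The velocity is $C^1$ and tangent to the wall. Its flow therefore consists of
$C^1$-diffeomorphisms of $\overline\OO$. For $|\alpha|\le2$ the vorticity equation
shows that $D_t\partial^\alpha\curl u\in\PP_4'$. Composing with the flow and using
\eqref{tame} and (a), we get
\begin{equation}\label{vort}
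\|\curl u(t)\|_{H^2}^2\le\|\curl u(0)\|_{H^2}^2+C\int_0^t\EE(U)\,\D s.
\end{equation}

The functions $h_3$ and $v_3$ are only in $L^2$, so we estimate them by difference
quotients. Let $\eta(t,\cdot)$ be the flow from time $t$ to time $t+\ep$. For a
function $\zeta$ write
\[
\zeta^\ep(t,x)=\zeta(t+\ep,\eta(t,x)),\qquad
\zeta_\ep=\frac{\zeta^\ep-\zeta}{\ep}=\frac1\ep\int_0^\ep(D_t\zeta)^\sigma\,\D\sigma .
\]
Then $D_t(\zeta^\ep)=(D_t\zeta)^\ep$. Since $\nabla\eta=\mathrm{Id}+O(\ep)$, we
have $\nabla(\zeta^\ep)=(\mathrm{Id}+O(\ep))(\nabla\zeta)^\ep$. Moreover,
$h_\ep$, $\nu_\ep$, $\nabla\nu_\ep$ and $D_t\nu_\ep=(\kappa u)_\ep$ are bounded by
$C$. Set
\[
q=(h_2)_\ep,\qquad w=(v_2)_\ep+(v_2^\ep\cdot\nu_\ep)\,\nu .
\]
These functions lie in $C_tH^1\cap C^1_tL^2$. On the wall,
$w\cdot\nu=(v_2\cdot\nu)_\ep=0$. Taking the difference quotient of
\eqref{level2}, we obtain
\[
\|D_tq+\beta h\Div w\|_{L^2}+\|D_tw+\nabla q\|_{L^2}
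\le C\sup_{[t,t+\ep]}(1+\|U\|_{H^3}).
\]
Indeed, the left-hand side consists of $\phi_\ep$, $\psi_\ep$, and bounded
multiples of $(\nabla h_2)^\ep$, $v_2^\ep$, $(\nabla v_2)^\ep$ and
$(D_tv_2)^\ep$. All of them are controlled by \eqref{tame}, because
$\TT\phi,\TT\psi\in\PP_4'$.

Multiply the two equations by $q/(\beta h)$ and by $w$, and integrate. The
principal terms add up to $\int_\OO\Div(qw)\,\D x=0$. Hence
\[
\frac{\D}{\D t}\int_\OO\Big(\frac{q^2}{\beta h}+|w|^2\Big)\D x
\le C\big(\|q\|_{L^2}^2+\|w\|_{L^2}^2\big)+C\sup_{[t,t+\ep]}\EE(U).
\]
As $\ep\to0$ we have $q\to h_3$ and $w\to D_tv_2+\kappa(u,v_2)\nu=v_3$ in $L^2$,
locally uniformly in time. We integrate in time, pass to the limit and add
\eqref{vort}. Gronwall's lemma gives (b).

(c) Let $\alpha_k$ be the norms in \eqref{F} for a compact convex set containing
the values of all states in $\BB_R$. Put $\xi=\sum_k\alpha_k|W_k(\delta)|$, so that
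$\E\xi^m\le C_m\delta^{m/2}$. The increment $f=\sum_kF_k(\cdot,U)W_k(\delta)$
satisfies
\begin{equation}\label{kick}
\|f\|_{C^1}\le C\xi,\qquad\|f\|_{H^3}\le C\xi\,\EE(U)^{1/2}
\end{equation}
by \eqref{tame} and (a).

We may write $\EE=1+\|V\|_{L^2}^2$, where the components of $V$ belong to $\PP_3$
and are polynomials in $u$ and its derivatives. Split
\[
V(U+(0,f))=V(U)+V'+V'',
\]
where $V'$ is linear in $f$ and $V''$ collects the higher powers. Each monomial of
$\PP_3$ has at most one factor of order two or more. Hence \eqref{kick} gives, for
some fixed $m$,
\[
\|V'\|_{L^2}\le C\xi\,\EE(U)^{1/2},\qquad
\|V''\|_{L^2}\le C\xi^2(1+\xi)^m\,\EE(U)^{1/2}.
\]
Since $\E V'=0$, expanding the square proves (c).
\end{proof}

\subsection{Pathwise uniqueness}

\begin{Lemma}\label{lem:stab}
Let $\theta\le R$ be a stopping time. Let $U,U'$ be adapted processes with
continuous paths in $C^1$ and the same initial value. Assume that on $[0,\theta]$
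they lie in $\BB_R$, satisfy \eqref{P3}, and each solve an equation
\[
\D U=(A(U)+e)\,\D t+\sum_k\big(\Sigma_k(U)+(0,e_k)\big)\D W_k,\qquad
\|e\|_\infty+\sum_k\|e_k\|_\infty\le\zeta ,
\]
where $\zeta$ is a random variable bounded by a constant $C_0$. Then
\[
\E\sup_{t\le\theta}\|U-U'\|_{L^2}^2\le C(R,C_0)\,\E\zeta^2 .
\]
\end{Lemma}

\begin{proof}
Let $(q,w)=U-U'$. Then
\[
\partial_tq+u\cdot\nabla q+\beta h\Div w=e',\qquad
\D w+(u\cdot\nabla w+\nabla q)\,\D t=e''\,\D t+\sum_ke_k'''\,\D W_k,
\]
with $|e'|+|e''|+\sum_k|e_k'''|\le C(|q|+|w|+\zeta)$. The weight $1/(\beta h)$ has
no martingale part, and its first derivatives in $t$ and $x$ are bounded. Apply
It\^o's formula to the relative energy
\[
\int_\OO\Big(\frac{q^2}{\beta h}+|w|^2\Big)\D x .
\]
As $u$ and $w$ are tangent to the wall, the derivatives of $q$ and $w$ disappear
after integration by parts. The Burkholder--Davis--Gundy inequality and Gronwall's
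lemma complete the proof.
\end{proof}

Taking $\zeta=0$ and localizing, we see that two local classical solutions with the
same datum agree as long as both exist.

\subsection{Approximation}

Assume \eqref{N}. Fix $U_0\in\MM$ and an integer $R>\Theta(U_0)$. For $j\ge1$, call
a state $Z$ \emph{$j$-admissible} if
\[
Z\in\MM\cap\BB_{R+1},\qquad\EE(Z)\le2^j .
\]
We only consider $j$ so large that $U_0$ is $j$-admissible.

By Lemma \ref{lem:E}(a) and Theorem \ref{thm:det}, the solutions issued from
$j$-admissible states exist on a common interval. On it they are bounded in $H^3$
and Lipschitz in $H^2$, hence equicontinuous in $C^1$. We can therefore choose a
decreasing sequence $\delta_j\le2^{-200j}$ with $R/\delta_j\in\mathbb N$ such that
$S(t)Z\in\BB_{R+2}$ for $t\le\delta_j$ and all $j$-admissible $Z$. The map
$Z\mapsto S(t)Z$ is measurable on this set, being $L^2$-continuous by the
computation in Lemma \ref{lem:stab}.

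Let $t_i=i\delta_j$ and $U^j(0)=U_0$. If $t_i<R$ and $Z=U^j(t_i)$ is
$j$-admissible, define for $t\in[t_i,t_{i+1}]$
\begin{equation}\label{scheme}
U^j(t)=S(t-t_i)Z+\sum_k\Sigma_k\big(S(\delta_j)Z\big)\big(W_k(t)-W_k(t_i)\big).
\end{equation}
Otherwise stop, and call this grid time $\sigma_j$. The process $U^j$ is adapted,
is continuous in $H^3$, and satisfies $h>0$ and \eqref{P3}. The essential point is
that $U^j(t_{i+1})\in\MM$. This follows from \eqref{N} and Lemma \ref{lem:M}(a),
applied to the state $S(\delta_j)Z$.

By Lemma \ref{lem:E}(b) and (c), the sequence
$e^{-C(t_i\wedge\sigma_j)}\EE(U^j(t_i\wedge\sigma_j))$ is a supermartingale, with
$C$ independent of $j$. Consequently
\begin{equation}\label{maxE}
\p(X_j>\lambda)\le\frac{C\EE(U_0)}{\lambda},\qquad
X_j:=\max_{t_i\le\sigma_j}\EE(U^j(t_i)).
\end{equation}
Let $\alpha_k$ be as in the proof of Lemma \ref{lem:E}(c), now for $\BB_{R+2}$, and
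set
\[
\xi_j=\max_{t_i<R}\ \sup_{t_i\le t\le t_{i+1}}\sum_k\alpha_k|W_k(t)-W_k(t_i)| .
\]
Then $\E\xi_j^4\le C\delta_j$. As in \eqref{kick}, we obtain
\begin{equation}\label{H3j}
\sup_{t\le\sigma_j}\|U^j(t)\|_{H^3}^2\le C(1+\xi_j)^2X_j .
\end{equation}
Finally, we introduce the stopping times
\[
\theta_j=\sigma_j\wedge\inf\big\{t:\ \Theta(U^j(t))\ge R+2^{-j}\big\}.
\]
For $t\in[t_i,t_{i+1}]$ with $t\le\theta_j$ we have
\[
\|U^j(t)-S(t-t_i)Z\|_{C^1}\le C\xi_j,\qquad
\|U^j(t)-S(\delta_j)Z\|_\infty\le C(\xi_j+\delta_j).
\]
So $U^j$ solves the equation of Lemma \ref{lem:stab} on $[0,\theta_j]$ with
$\zeta=C\min\{1,\xi_j+\delta_j\}$. We conclude that
\begin{equation}\label{cauchy}
\E\sup_{t\le\theta_j\wedge\theta_{j+1}}\|U^j-U^{j+1}\|_{L^2}^2
\le C\delta_j^{1/2}\le C2^{-100j}.
\end{equation}

\subsection{Conclusion}

We combine \eqref{maxE}--\eqref{cauchy} with the Borel--Cantelli lemma and the
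interpolation inequality
$\|\cdot\|_{C^1}\le C\|\cdot\|_{L^2}^{1/10}\|\cdot\|_{H^3}^{9/10}$. Almost surely,
for all large $j$,
\begin{equation}\label{BC}
X_j\le2^j,\qquad\xi_j\le1,\qquad
\sup_{t\le\theta_j\wedge\theta_{j+1}}\|U^j-U^{j+1}\|_{C^1}\le4^{-j}.
\end{equation}
For these $j$ the scheme is not stopped by the energy bound. Hence either
$\theta_j=R$ or $\Theta(U^j(\theta_j))=R+2^{-j}$.

It follows that $\theta_{j+1}\le\theta_j$ for large $j$. Otherwise, since $\Theta$
is Lipschitz on $\BB_{R+1}$, we would have
\[
\Theta(U^{j+1}(\theta_j))\ge R+2^{-j}-C4^{-j}>R+2^{-j-1},
\]
which contradicts $\theta_j<\theta_{j+1}$. Thus $\st_R=\lim_j\theta_j$ exists and
is a stopping time. By \eqref{BC}, $U^j$ converges in $C([0,\st_R];C^1)$ to an
adapted process $U$ with $\Theta(U)\le R$.

Suppose that $\st_R<R$. For large $J$ and all large $j>J$, \eqref{BC} gives
\[
|\Theta(U^J(\theta_j))-R|\le C4^{-J}+2^{-j}.
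\]
Letting $j\to\infty$ and then $J\to\infty$, we obtain
\begin{equation}\label{exit}
\Theta(U(\st_R))=R\quad\text{on }\{\st_R<R\}.
\end{equation}
Since $\Theta(U_0)<R$, this shows that $\st_R>0$ a.s.

The errors in the equation for $U^j$ tend to zero and all integrands are bounded.
By dominated convergence and the It\^o isometry, $U$ satisfies \eqref{E} on
$[0,\st_R]$. By \eqref{maxE} and Fatou's lemma, $\liminf_jX_j<\infty$ a.s. So
\eqref{H3j} and lower semicontinuity show that $(U,\st_R)$ is an $H^3$-solution.
This proves (ii)$\Rightarrow$(i).

By uniqueness, the solutions obtained for different $R$ agree, and \eqref{exit}
shows that $\st_R$ increases with $R$. Let $\st=\lim_R\st_R$. On $\{\st<\infty\}$,
the quantity $\Theta(U)$ is unbounded on $[0,\st)$. Since
$D_t\log h=-\beta\Div u$, a bound for $\|U\|_{C^1}$ would also bound $1/h$. Hence
$\|U\|_{C^1}$ is unbounded and the solution is maximal. Any local classical
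solution with datum $U_0$ agrees with $U$ and is bounded in $C^1$, so its stopping
time is smaller than $\st$. The implication (i)$\Rightarrow$(ii) is proved in
Section \ref{sec:nec}.

\section{Proof of Theorem \ref{thm:curv} and necessity of \eqref{N}}

\subsection{Quadratic variation on the wall}

If $X$ is a continuous real semimartingale, then
$\delta^{-1}\int_0^t|X(s+\delta)-X(s)|^2\,\D s$ converges to the bracket
$\langle X\rangle_t$ in probability as $\delta\to0$, locally uniformly in $t$; see
\cite{RV}. Along a subsequence the convergence is almost sure. Therefore, almost
surely, $\langle X\rangle$ is constant on every interval $I$ for which
\begin{equation}\label{zeroQV}
\int_{I_\delta}|X(s+\delta)-X(s)|^2\,\D s=o(\delta),\qquad
I_\delta=\{s\in I:\ s+\delta\in I\}.
\end{equation}
We verify \eqref{zeroQV} by means of the following deterministic fact.

\begin{Lemma}\label{lem:trace}
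If $N\in L^2(I;H^1(\OO))$ and $\partial_tN\in L^2(I;L^2(\OO))$, then
\[
\int_{I_\delta}\|N(s+\delta)-N(s)\|_{L^2(\dO)}^2\,\D s=o(\delta).
\]
\end{Lemma}

\begin{proof}
The trace inequality $\|z\|_{L^2(\dO)}^2\le C\|z\|_{L^2}\|z\|_{H^1}$ bounds the
integral by
\[
C\delta\,\|\partial_tN\|_{L^2(I;L^2)}\,\|N(\cdot+\delta)-N\|_{L^2(I_\delta;H^1)}.
\]
The last factor tends to zero by continuity of translations.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curv}}

The stochastic integral in \eqref{E} converges in $H^1$, and the drift is
continuous on $\overline\OO$. Hence the restriction of $u$ to the wall is an It\^o
process in $L^2(\dO)$ with continuous coefficients. Both the martingale part and
the drift of $u\cdot\nu=0$ must vanish. The former gives $F_k\cdot\nu=0$. The
latter gives $(u\cdot\nabla u+\nabla h)\cdot\nu=0$. This is \eqref{P5}, because
$(u\cdot\nabla u)\cdot\nu=-\kappa(u,u)$ on the wall.

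Let $\chi$ range over a countable dense subset of $C(\dO)$ and consider
\[
X=\int_{\dO}\chi\,\partial_\nu h\,\D S=\int_{\dO}\chi\,\kappa(u,u)\,\D S .
\]
By the second expression, $X$ is a semimartingale with
\[
\D\langle X\rangle=4\sum_k\Big(\int_{\dO}\chi\,\kappa(u,F_k)\,\D S\Big)^2\D t .
\]
So \eqref{K1} follows once we check \eqref{zeroQV}. For this we use the first
expression for $X$ and the equation
$\partial_th=-u\cdot\nabla h-\beta h\Div u$.

If $U\in L^2(I;H^2)$, then $\partial_th\in L^2(I;H^1)$, and Lemma \ref{lem:trace}
applies to $N=\partial_\nu h$. If $U\in L^\infty(I;C^{1,\alpha})$ with
$\frac12<\alpha<1$, then $\partial_th\in L^\infty(I;C^\alpha)$. The function
$z=h(s+\delta)-h(s)$ then satisfies
\[
\|\nabla z\|_\infty\le C\|z\|_{C^\alpha}^{\alpha}\|z\|_{C^{1,\alpha}}^{1-\alpha}
\le C\delta^\alpha ,
\]
and \eqref{zeroQV} holds since $2\alpha>1$. This proves \eqref{K1}.

If $F_k$ does not depend on $u$, then $F_k(\cdot,h)$ is continuously differentiable
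in time. So $\int_{\dO}\chi\,\kappa(u,F_k)\,\D S$ is a semimartingale whose bracket
has density
\[
\sum_l\Big(\int_{\dO}\chi\,\kappa(F_l,F_k)\,\D S\Big)^2 .
\]
This semimartingale vanishes on $I$ by \eqref{K1}, so its bracket is constant
there. This gives \eqref{K2}.\hfill$\Box$

\subsection{Necessity of \eqref{N}}\label{sec:nec}

Assume (i) of Theorem \ref{thm:main}. Let $(U,\st)$ be an $H^3$-solution with
datum $U_0\in\MM$. Then $U$ is an It\^o process in $H^2$, and its paths are
continuous in $H^s$ for $s<3$. All traces below are therefore continuous in time
with values in $L^2(\dO)$. The maps $Y_1:H^2\to H^1$ and $Y_2:H^2\to L^2$ are
continuous polynomials, so It\^o's formula applies to them.

\medskip\noindent\emph{Step 1: proof of \eqref{N1}.}
By Theorem \ref{thm:curv}, $Y_0$, $Y_1$, $F_k\cdot\nu$ and $\kappa(u,F_k)$ vanish
on $[0,\st]\times\dO$. In $H^1$ we have
\[
\D Y_1=\Big(Y_2-u\cdot\nabla Y_1+\sum_k\kappa(F_k,F_k)\Big)\D t
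+2\sum_k\kappa(u,F_k)\,\D W_k .
\]
We take traces. Since $u\cdot\nabla$ is tangential, we obtain
\begin{equation}\label{Y2drift}
Y_2+\sum_k\kappa(F_k,F_k)=0\quad\text{on }[0,\st]\times\dO .
\end{equation}
At $t=0$ the first term vanishes. By Lemma \ref{lem:M}(b), the boundary values of
$U_0$ are arbitrary. Thus for all $x\in\dO$, all $h>0$ and all $u$ tangent at $x$,
the vectors $f_k=F_k(x,h,u)$ are tangent and satisfy
\[
\kappa(u,f_k)=0,\qquad\sum_k\kappa(f_k,f_k)=0 .
\]
If $\kappa(x)$ is semidefinite, the second identity gives $\kappa f_k=0$.
Otherwise $n=3$, and $\kappa(x)$ is nondegenerate and indefinite on the tangent
plane. If $\kappa(u,u)\ne0$, the first identity places all $f_k$ on a line on which
$\kappa$ is definite. The second then forces $f_k=0$. Such vectors $u$ are dense,
so $f_k=0$ for all tangent $u$. This proves \eqref{N1}.

\medskip\noindent\emph{Step 2: proof of \eqref{N2}.}
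By Step 1 and \eqref{Y2drift}, $Y_2=0$ on $[0,\st]\times\dO$. It\^o's formula in
$L^2$ gives $Y_2=N+M$, where $N$ is Lipschitz in time with values in $L^2$ and
\[
M=\sum_k\int_0^{\cdot}b_k\,\D W_k,\qquad b_k=DY_2(U)\Sigma_k(U).
\]
Along each path $\sum_k\|b_k\|_{H^1}$ is bounded, so $M$ is a continuous local
martingale in $H^1$. As $Y_2$ is bounded in $H^1$, so is $N$. On the wall $M=-N$.
By Lemma \ref{lem:trace}, the local martingale $\int_{\dO}\chi M\,\D S$ satisfies
\eqref{zeroQV} on $[0,\st]$. Its bracket vanishes, so $b_k=0$ on
$[0,\st]\times\dO$. At $t=0$, in view of \eqref{Y} and \eqref{N1}, this is
\eqref{N2} for $f=F_k(\cdot,U_0)$. The proof of Theorem \ref{thm:main} is
finished.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

We have $\nabla h=\beta h\nabla\varrho/\varrho$ and
$\beta h=a\gamma\varrho^{\gamma-1}$. If $f=0$ on the wall, the left-hand side of
\eqref{N2} therefore equals
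\[
\partial_\nu(\beta h\Div f+f\cdot\nabla h)
=a\gamma\,\partial_\nu\big(\varrho^{\gamma-2}\Div(\varrho f)\big).
\]
So \eqref{P4} implies \eqref{N}. Under the curvature assumption, \eqref{N1} forces
$f=0$ on the wall, which gives the converse.

It remains to evaluate the second condition in \eqref{P4} when $g_k=0$ on the
wall. We use $\partial_\nu h=\kappa(u,u)$ and $\Div g_k=\partial_\nu g_k\cdot\nu$.
Let $\nabla_\tau$ be the tangential gradient. In cases (a) and (b) the condition
becomes, respectively,
\begin{align*}
\beta h\,\partial_\nu\Div g_k+\gamma\,\kappa(u,u)\Div g_k
+\partial_\nu g_k\cdot\nabla_\tau h&=0,\\
\beta h\,\partial_\nu\Div g_k+(\gamma-2)\,\kappa(u,u)\Div g_k&=0.
\end{align*}
By Lemma \ref{lem:M}(b), the values of $h$, $u$ and $\nabla_\tau h$ at a boundary
point can be chosen independently. Since $\kappa\neq0$ on a dense set, every
coefficient must vanish. Conversely, the stated conditions imply these
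identities.\hfill$\Box$

\section{Proof of Theorem \ref{thm:radial}}

\subsection{Diagonal form}

Write $u=u_re_r+u_\varphi e_\varphi$, $c=\sqrt{\beta h}$ and $W=W_1$. Set
\[
z_\pm=u_r\pm\frac{2c}\beta,\qquad z_0=u_\varphi-gW .
\]
For symmetric flows, \eqref{E} and \eqref{P3} become the pathwise problem
\begin{equation}\label{diag}
\partial_tz_i+\lambda_i(z)\,\partial_rz_i=f_i(r,z,W(t)),\qquad
z_++z_-=0\ \text{ at }r=1,2,
\end{equation}
where $i\in\{+,-,0\}$ and
\[
\lambda_\pm=u_r\pm c,\qquad\lambda_0=u_r,\qquad
f_\pm=\frac{u_\varphi^2\mp cu_r}{r},\qquad
f_0=-u_r\Big(\frac{u_\varphi}r+g'W\Big).
\]
Let $\mathfrak s>0$ be the first time $t$ at which the $C^\alpha[0,t]$-seminorm of
$W$ reaches $1$, and replace $W$ by $W(\cdot\wedge\mathfrak s)$. We solve
\eqref{diag} by the method of characteristics, cf.\ \cite{LY}. Below, $C_0$ depends
only on the data, $g$, $\gamma$ and $\alpha$.

\subsection{Fixed point argument}

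Let $\mathcal K$ be the set of $z\in C^{1,\alpha}([0,T]\times[1,2])$ of norm at most
$\Lambda$ which take the initial datum and satisfy the boundary condition in
\eqref{diag}. It is complete in the supremum norm, and it is nonempty for large
$\Lambda$. If $T=T(\Lambda)$ is small, every $z\in\mathcal K$ is uniformly close to
the datum. In particular $c\ge1/C_0$, and near the walls
$\pm\lambda_\pm\geq 1/C_0$.

Given $z\in\mathcal K$, let $\hat z$ solve the linear problem with speeds
$\lambda_i(z)$, sources $f_i(r,z,W)$ and the same initial and boundary conditions.
No boundary condition is needed for $\hat z_0$, since $\lambda_0=0$ on the walls.
For small $T$, each backward characteristic is reflected at most once. Its
position, its foot and its reflection time are $C_0$-Lipschitz functions of the
starting point.

The derivatives $y_i=\partial_r\hat z_i$ satisfy
\[
\dot y_i=-(\partial_r[\lambda_i])\,y_i+\partial_r[f_i]
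\]
along characteristics. The coefficients of this equation have $C^\alpha$-norm at
most $C(\Lambda)$; no derivative of $W$ occurs. Differentiating the boundary
condition in time gives
\begin{equation}\label{refl}
y_+-y_-=\frac{2u_\varphi^2}{rc}\quad\text{at }r=1,2 .
\end{equation}
At $t=0$ this is the assumption $Y_1=0$. Hence $y$ is continuous across the
characteristics issued from the corners.

The difference between $z$ and the datum is $C(\Lambda)$-Lipschitz and of size
$C(\Lambda)T$. So $\lambda_i$, $f_i$ and the right-hand side of \eqref{refl} have
$C^\alpha$-norm at most $C_0+C(\Lambda)T^{1-\alpha}$. Integration along
characteristics has norm at most $C_0T^{1-\alpha}$ on $C^\alpha$. For small $T$ the
integral equations for $y$ are therefore solvable in $C^\alpha$, and
\[
\|y\|_{C^\alpha}\le C_0+C(\Lambda)T^{1-\alpha}.
\]
The same bound holds for $\partial_t\hat z_i=f_i-\lambda_iy_i$. Choosing first
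$\Lambda$ large and then $T$ small, we obtain $\hat z\in\mathcal K$.

For $z,z'\in\mathcal K$, the difference $\hat z-\hat z'$ solves a linear problem of
the same type with zero datum and sources bounded by $C(\Lambda)\|z-z'\|_\infty$.
Thus $z\mapsto\hat z$ is a contraction in the supremum norm for small $T$.

\subsection{Conclusion}

The numbers $\Lambda$ and $T$ are deterministic. Start the iteration from the
time-independent datum. Each iterate at time $t$ depends only on $W|_{[0,t]}$, so
the fixed point is adapted. It yields a local classical solution with
$\st=T\wedge\mathfrak s$, bounded in $C^{1,\alpha}$. On the two walls
$|\kappa(F_1,F_1)|=g(r)^2/r$. The last assertion of the theorem thus follows from
\eqref{K2}.\hfill$\Box$

\end{document}
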